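\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\B}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}

\title{Randomized strategies in mirror games require linear space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the mirror game, Alice and Bob alternately name elements of $\{1,\dots,N\}$, with $N$ even, and must avoid repetitions. Bob, the second player, needs almost no memory. Garg and Schneider proved that a deterministic Alice needs about $0.32N$ bits, and Magen and Naor proved a linear bound for a randomized Alice whose memory Bob can read. Can Alice get by with sublinear memory if she tosses private coins and keeps her memory secret?

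We prove that she cannot. Against every randomized strategy with $m$ bits of secret memory, Bob can hold Alice's chance of avoiding a loss to at most $2^{m+1-N/600}$. The proof rests on a robust version of the Oddtown theorem. If only $o(N)$ of Alice's bits are secret, we also determine the leading constant: she needs $(1/2-o(1))N$ bits. For deterministic strategies the answer is $N/2\pm O(\log N)$.

Finally, we classify the games in which Alice and Bob name $a$ and $b$ numbers per turn. For all fixed $a$ and $b$, each player either has the obvious logarithmic-space mirror strategy or needs $\Omega(N)$ space, even with private coins.
\end{abstract}

\section{Introduction}

\subsection{The mirror game and secret randomness}

Two players, Alice and Bob, alternately call out numbers from $\{1,\dots,N\}$, starting with Alice. Whoever calls a number for the second time loses, and if the numbers run out then nobody does. This is the \textit{mirror game} of Garg and Schneider~\cite{GS}. When $N$ is even, Bob can split the numbers into pairs and always complete the pair that Alice has just started. Alice has no such shortcut. The main theorem of~\cite{GS} says that a deterministic strategy that never loses costs her $(\log 5-2)N-o(N)\approx 0.32N$ bits of memory.

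Randomness offers her some hope. Suppose Alice has free access to a random pairing that Bob does not know. She can then mirror Bob, who needs many moves to find the one number she has left unpaired. With such an oracle she avoids losing with high probability in space $\tilde O(\sqrt N)$~\cite{GS}, and Feige~\cite{Feige} reduced this to $O(\log^3N)$ when the pairs come in a random order. Menuhin and Naor~\cite{MenuhinNaor} replaced the oracle by a secret read-only string of $O(N\log N)$ random bits or, against a computationally bounded Bob, by a cryptographic assumption.

This leaves the basic case, in which Alice may toss private coins but pays for everything she stores. Garg and Schneider asked for a lower bound of any kind in this model~\cite[Open Problem 3]{GS}, and the question is repeated in~\cite{Feige,MagenNaor,CS}. The closest result we know is that of Magen and Naor~\cite{MagenNaor}, who consider an \textit{open book} Alice, whose memory and past coins are visible to Bob. They show that with $N/10$ bits she loses with probability at least $1/2-o(1)$, and with $N/(8c)$ bits, for a constant $c\ge2$, with probability at least $1-2^{-c/2}-o(1)$.

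We show that linear space is needed even when Bob sees nothing but the moves.

\begin{theorem}[Restatement of Corollary~\ref{cor:secret}]\label{thm:intromain}
Let $N$ be even. For every randomized strategy for Alice with $m$ bits of secret memory, Bob has a strategy against which she avoids losing with probability at most $2^{m+1-N/600}$.
\end{theorem}

A secret read-only string can be counted as part of the memory. Hence any such string that lets Alice succeed in space $o(N)$ has length $\Omega(N)$, which answers a question of~\cite{MagenNaor}. Together with~\cite{Feige}, Theorem~\ref{thm:intromain} also shows that read-once randomness requires linear space for a task where re-readable randomness requires only polylogarithmic space. Chakrabarti and Stoeckl~\cite{CS} earlier separated these two kinds of randomness for a different task, that of finding an item missing from a stream.

\subsection{A robust Oddtown theorem}

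The proofs in~\cite{GS} and~\cite{MagenNaor} use the Oddtown theorem to find two histories that lead Alice to the same memory state and have a suitable parity. Bob then makes only moves that are legal after both histories, and the parity forces Alice to be the one who chooses between them. To find the second history, Bob must know Alice's state. If her memory is secret, a short random hash of the numbers said so far will distinguish the true history from any one decoy.

We remove Alice's memory of the first half of the game altogether. An Alice who guesses her state at the midpoint loses a factor of at most $2^m$ in her success probability, and she is now \textit{blind}: she knows nothing about the set $R$ of remaining numbers. Let $v(R)$ be the probability that she gets through $R$ against the best play of Bob, who is next to move. By mirroring, a blind Alice achieves $v(R)=1$ on $2^{N/2}$ sets of even size. For sets of odd size we prove (Theorem~\ref{thm:robust}) that for every $\lambda>1$ there is a constant $K$ with
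\[
\sum_{|R|\text{ odd}}v(R)^K\le 2K\lambda^N .
\]
This inequality has content even for exponentially small values of $v(R)$, so it can absorb the cost of the guess.

To prove it, we pass to an extremal family of sets and find in it a \textit{core} $C$ of odd size. This means that for every $z\notin C$, a constant fraction of the family contains $C$ but not $z$. If Bob stays inside $C$, Alice has to leave it first, and wherever she goes she takes a constant risk. The forcing step is that of~\cite{GS}, and Bob's random play in the first half is that of~\cite{MagenNaor}. The choice of the extremal family is modeled on the way spread subfamilies are found in~\cite{ALWZ,KZ}. The quantity we track, however, is the number of classes of twin elements, a notion familiar from work on divisible set families~\cite{GST}.

\subsection{The optimal constant}

Since $\lambda$ can be arbitrarily close to $1$, the same proof gives the right constant whenever Alice has few secrets. If Bob sees all but $o(N)$ bits of her memory, she needs $(1/2-o(1))N$ bits even to succeed with probability $2^{-o(N)}$ (Corollary~\ref{cor:half}). One bit for each pair of numbers is enough, so $N/2$ is the exact threshold in the model of~\cite{MagenNaor}. For deterministic strategies we locate the answer to within $O(\log N)$ bits (Theorem~\ref{thm:det}). When the whole memory is secret, we know only that the constant lies between $1/600$ and $1/2$.

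\subsection{General mirror games}

In the \textit{$(a,b)$-mirror game}, a turn of Alice consists of $a$ numbers and a turn of Bob of $b$ numbers. Garg and Schneider proved deterministic lower bounds when $a+b$ is prime and $N$ lies in certain residue classes. They asked which of these games admit low-space strategies, giving the $(2,2)$ game as an open case. We answer this for all fixed $a$ and $b$.

\begin{theorem}[Restatement of Theorem~\ref{thm:ab}]\label{thm:introab}
Fix $a,b\ge1$. Bob has a deterministic $O(\log N)$-space strategy that never loses if $a=1$ and $b+1$ divides $N$. Alice has one if $b=1$ and $a+1$ divides $N-a$. In every other case, a randomized strategy with $m$ bits of secret memory for the player in question has success probability at most $2^{m-\Omega(N)}$.
\end{theorem}

Primality plays no role in the proof. In~\cite{GS}, the deterministic $(1,b)$ game with $b+1$ composite was reduced to a question about matching vector families. That special case can also be settled by combining their reduction with the conditional bound of~\cite{BDL} and the polynomial Freiman--Ruzsa theorem~\cite{GGMT}. We use none of these results.

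\section{Definitions and Preliminaries}\label{sec:def}

\paragraph*{Notation} Throughout, $[N]=\{1,\dots,N\}$ and logarithms are to base $2$. A set is \textit{odd} if its size is odd.

\subsection{The mirror game}

A player using a \textit{randomized strategy with memory $m$} keeps a state in $\{0,1\}^m$ between turns. The initial state may be random. On each of her turns a fresh \textit{public} random string is drawn, which both players may consult for free from then on. Her move and her next state are then sampled, with fresh \textit{private} coins, from a distribution determined by the turn number, her current state, the opponent's last move, and the public strings drawn so far. We put no computational restriction on these distributions.

The strategy has \textit{$s$ secret bits} if the first $m-s$ bits of the state are shown to the opponent after every turn. The case $s=m$ includes the randomized strategies of~\cite{GS} that use no oracle, and the case $s=0$ includes the open book strategies of~\cite{MagenNaor}. (The public strings are there only to cover the latter model.) A strategy is \textit{deterministic} if it uses no randomness.

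The opponent knows the strategy, has unlimited memory, and never repeats a number. The player \textit{survives} if she never repeats a number either. Her \textit{success probability} is the minimum, over the opponent's strategies, of the probability that she survives.

\subsection{Oddtowns, twins and cores}

We will need the classical Oddtown theorem only in Section~\ref{sec:det}.

\begin{lemma}[\cite{Berlekamp}]\label{lem:oddtown}
A family of odd subsets of $[N]$ in which every two distinct members have an intersection of even size has at most $N$ members.
\end{lemma}

Let $\F$ be a nonempty family of subsets of $[N]$, and let $I(\F)$ be the intersection of its members. An element is \textit{free} if it lies in some but not all members of $\F$. Two free elements are \textit{twins} if they lie in exactly the same members. We call the resulting equivalence classes of free elements the \textit{classes} of $\F$, and write $\kappa(\F)\le N$ for their number. Every member of $\F$ is the union of $I(\F)$ and some classes.

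For a class $Q$, let $X_Q:\F\to\{0,1\}$ indicate whether a member contains $Q$. If $\G\subseteq\F$ is nonempty, then $\kappa(\G)$ is the number of distinct nonconstant functions among the restrictions of the $X_Q$ to $\G$. In particular $\kappa(\G)\le\kappa(\F)$.

\begin{definition}
Let $\mu$ be a probability distribution on $\F$, and let $R$ denote a sample from $\mu$.
\begin{enumerate}
\item For $\lambda>1$, we call $\mu$ \textit{$\lambda$-regular} if $\mu(\G)\le\lambda^{\kappa(\G)-\kappa(\F)}$ for every nonempty $\G\subseteq\F$.
\item For $\eta>0$, a set $C\subseteq[N]$ is an \textit{$\eta$-core} if $\mu(C\subseteq R)\ge\eta$, and $\mu(C\subseteq R,\ z\notin R)\ge\eta$ for every $z\in[N]\setminus C$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:facts}
Let $\mu$ be $\lambda$-regular and let $\delta=1-1/\lambda$. Then:
\begin{enumerate}
\item[(i)] $\mu(X_Q=0)\ge\delta$ and $\mu(X_Q=1)\ge\delta$ for every class $Q$;
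\item[(ii)] $\mu(X_Q\ne X_{Q'})\ge\delta$ for distinct classes $Q,Q'$;
\item[(iii)] any $j$ distinct classes are all contained in $R$ with probability at most $\lambda^{-j}$;
\item[(iv)] $I(\F)$ is a $\delta$-core.
\end{enumerate}
\end{lemma}
\begin{proof}
Each of the subfamilies $\{X_Q=0\}$, $\{X_Q=1\}$ and $\{X_Q=X_{Q'}\}$ is empty or has fewer classes than $\F$, so it has measure at most $1/\lambda$. This gives (i) and (ii). The subfamily in (iii) is empty or has at most $\kappa(\F)-j$ classes. Finally, an element outside $I(\F)$ lies in a class or in no member of $\F$, so (iv) follows from (i).
\end{proof}

The next lemma is where parity enters. We state it for any modulus, for use in Section~\ref{sec:ab}.

\begin{lemma}\label{lem:core}
Let $\lambda>1$ and $\delta=1-1/\lambda$. Let $L$ be a positive integer with $\lambda^{-(L+1)}\le\delta/2$, and put $\eta=\delta/(2L)$. Let $q\ge2$, and suppose that no member of $\F$ has size divisible by $q$. Then every $\lambda$-regular distribution on $\F$ has an $\eta$-core whose size is not divisible by $q$.
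\end{lemma}
\begin{proof}
Call a set \textit{divisible} if $q$ divides its size. If $I=I(\F)$ is not divisible, we are done by Lemma~\ref{lem:facts}(iv). Otherwise some class is not divisible. Among all such classes choose $Q$ with $\mu(X_Q=1)$ as large as possible. For any other non-divisible class $Q'$ we have $\mu(X_Q=1,X_{Q'}=0)\ge\mu(X_Q=0,X_{Q'}=1)$, so by Lemma~\ref{lem:facts}(ii),
\begin{equation}\label{eq:separate}
\mu(X_Q=1,\ X_{Q'}=0)\ge\delta/2.
\end{equation}

Starting from $C_0=I\cup Q$, we build sets $C_j$ consisting of $I$, $Q$ and $j$ divisible classes, such that
\[
\mu(Q\subseteq R,\ C_j\not\subseteq R)\le j\eta .
\]
None of these sets is divisible. Suppose we have $C_j$ for some $j<L$. If it is an $\eta$-core we are done, so assume it is not. Since $\mu(C_j\subseteq R)\ge\delta-j\eta\ge\eta$, there is a $z\notin C_j$ with $\mu(C_j\subseteq R,\ z\notin R)<\eta$. Therefore
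\begin{equation}\label{eq:grow}
\mu(Q\subseteq R,\ C_j\cup\{z\}\not\subseteq R)<(j+1)\eta\le\delta/2 .
\end{equation}
In particular $\mu(Q\subseteq R,\ z\notin R)<\delta/2$. As $\mu(Q\subseteq R)\ge\delta$, some member of $\F$ contains $z$. So $z$ is free, and by~\eqref{eq:separate} its class is divisible. Adding this class to $C_j$ gives $C_{j+1}$.

If the process reached $C_L$, then~\eqref{eq:grow} would give $\mu(C_L\subseteq R)>\delta/2\ge\lambda^{-(L+1)}$. Since $C_L$ contains $L+1$ classes, this contradicts Lemma~\ref{lem:facts}(iii).
\end{proof}

\section{Randomized Alice requires linear space}\label{sec:main}

Bob's strategy has two phases. In the first he plays at random, so that no particular set of remaining numbers is likely. In the second he plays the best response to a version of Alice who has forgotten the first phase. We analyze the two phases separately and then combine them.

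Write $N=2n$, and let $r=\lfloor(n-1)/2\rfloor$ and $t=2r+1$. The \textit{opening} consists of the first $t$ turns, so it ends with a move of Alice. The product in the next proof appears in~\cite{MagenNaor}; we estimate it more tightly.

\begin{lemma}\label{lem:opening}
Suppose that during the opening Bob always says a uniformly random unsaid number. Fix all of Alice's randomness, public and private. Then for every $T\subseteq[N]$ of size $t$, the probability that the opening lists $T$ without repetition is at most $N2^{-N/2}$.
\end{lemma}
\begin{proof}
Let $0\le j<r$. If the first $2j+1$ numbers are distinct elements of $T$, then Bob's next number lies in $T$ with probability $(2r-2j)/(2n-1-2j)$. So the probability in question is at most
\[
\prod_{j=0}^{r-1}\frac{2r-2j}{2n-1-2j}\le\prod_{j=0}^{r-1}\frac{r-j}{n-1-j}=\binom{n-1}{r}^{-1}\le\frac{n}{2^{n-1}}=N2^{-N/2}.\qedhere
\]
\end{proof}

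\begin{definition}
A \textit{blind strategy} $A$ assigns to every odd-length sequence over $[N]$ a distribution for the next number. In the \textit{blind game} on an odd set $R\subseteq[N]$, the players alternate, with Bob first, until $R$ is exhausted. Bob always says an unsaid element of $R$, and Alice replies by applying $A$ to the sequence so far. She survives if all her replies are unsaid elements of $R$. We write $v_A(R)$ for the minimum, over Bob's strategies, of the probability that she survives.
\end{definition}

A blind strategy may use unlimited memory, but it cannot depend on $R$, while Bob's strategy can. A sequence $\pi$ is \textit{legal} for $R$ if its entries are distinct elements of $R$, and then $R\setminus\pi$ denotes $R$ without these entries. If $\pi$ has even length, $A_\pi$ is the blind strategy that answers a sequence $\sigma$ as $A$ answers $\pi\sigma$.

\begin{theorem}[Robust Oddtown theorem]\label{thm:robust}
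Let $\lambda>1$, let $\eta$ be as in Lemma~\ref{lem:core}, and let $K=\lceil1/\eta\rceil$. Every blind strategy $A$ satisfies
\[
\sum_{R\subseteq[N],\ |R|\text{ odd}}v_A(R)^K\le 2K\lambda^N .
\]
\end{theorem}
\begin{proof}
For a blind strategy $A$ and a nonempty family $\F$ of odd subsets of $[N]$, define
\[
\Phi(A,\F)=\lambda^{-\kappa(\F)}\sum_{R\in\F}v_A(R)^K .
\]
Each $v_A(R)$ is the minimum of finitely many polynomials in the probabilities that $A$ assigns after sequences of length less than $N$. By compactness, $\Phi$ attains a maximum $\Phi^*$ over all pairs $(A,\F)$. We have $\Phi^*\ge1$, since $v_A(\{1\})=1$. As $\kappa\le N$, it suffices to prove that $\Phi^*\le2K$.

Fix a maximizing pair $(A,\F)$, and set
\[
Z=\sum_{R\in\F}v_A(R)^K=\lambda^{\kappa(\F)}\Phi^*,\qquad \mu(R)=v_A(R)^K/Z\quad(R\in\F).
\]
The inequalities $\Phi(A,\G)\le\Phi(A,\F)$ for $\G\subseteq\F$ say exactly that $\mu$ is $\lambda$-regular. By Lemma~\ref{lem:core} with $q=2$, it has an odd $\eta$-core $C$.

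Let Bob repeatedly say the least unsaid element of $C$, let $A$ reply, and stop at the first reply that is not an unsaid element of $C$. Until that reply, an odd number of elements of $C$ are unsaid at each of Bob's turns, so he always has a move. Let $P(\pi)$ be the probability that this experiment produces the sequence $\pi$, including the last reply. The distribution $P$ depends only on $A$ and $C$. Define
\[
\rho(R)=\sum_{\pi\text{ legal for }R}P(\pi),\qquad
u(R)=\sum_{\pi\text{ legal for }R}P(\pi)\,v_{A_\pi}(R\setminus\pi)^K .
\]

\begin{claim}\label{claim:risk}
$\displaystyle\sum_{R\in\F,\ R\supseteq C}v_A(R)^K\,(1-\rho(R))\ge\eta Z$.
\end{claim}
\begin{proof}
The left side equals $Z\sum_\pi P(\pi)\,\mu(C\subseteq R,\ \pi\text{ is not legal for }R)$. Let $z$ be the last entry of $\pi$. If $z$ is a repetition, then $\pi$ is legal for no set. Otherwise $z\notin C$, and $\pi$ is not legal for any set that omits $z$. In both cases the measure is at least $\eta$, because $C$ is an $\eta$-core.
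\end{proof}

\begin{claim}\label{claim:holder}
If $R\in\F$ and $R\supsetneq C$, then $v_A(R)^K\,(1-\rho(R))\le u(R)/(2K)$.
\end{claim}
\begin{proof}
In the blind game on $R$, Bob can run the experiment and then play optimally. The game cannot end before the last reply of the experiment, since $R\ne C$. Hence
\[
v_A(R)\le\sum_{\pi\text{ legal for }R}P(\pi)\,v_{A_\pi}(R\setminus\pi).
\]
H\"older's inequality gives $v_A(R)^K\le\rho(R)^{K-1}u(R)$. Since $K\ge2$, every $x\in[0,1]$ satisfies
\[
x^{K-1}(1-x)\le\frac1K\Bigl(1-\frac1K\Bigr)^{K-1}\le\frac1{2K}.\qedhere
\]
\end{proof}

\begin{claim}\label{claim:extremal}
$\displaystyle\sum_{R\in\F}u(R)\le Z$.
\end{claim}
\begin{proof}
For each $\pi$, let $\F_\pi=\{R\setminus\pi: R\in\F,\ \pi\text{ legal for }R\}$. Distinct sets $R$ give distinct members of $\F_\pi$, and these members are odd because $\pi$ has even length. If $\F_\pi$ is nonempty, it arises from a subfamily of $\F$ by deleting elements common to all its members, so $\kappa(\F_\pi)\le\kappa(\F)$. The maximality of $\Phi^*$ now gives
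\[
\sum_{R'\in\F_\pi}v_{A_\pi}(R')^K\le\lambda^{\kappa(\F)}\Phi^*=Z .
\]
This also holds when $\F_\pi$ is empty. Average over $\pi\sim P$.
\end{proof}

The term $R=C$, if present, contributes at most $1$ to the sum in Claim~\ref{claim:risk}. The three claims therefore give
\[
\frac ZK\le\eta Z\le1+\frac{Z}{2K}.
\]
Thus $\Phi^*\le Z\le2K$, which proves Theorem~\ref{thm:robust}.
\end{proof}

We can now combine the two phases.

\begin{theorem}\label{thm:main}
Let $\lambda>1$ and let $K$ be as in Theorem~\ref{thm:robust}. Let $N$ be even. If a randomized strategy for Alice with memory $m$ and $s$ secret bits has success probability $p$, then
\[
p^K\le 2KN\cdot2^{m+(K-1)s}\cdot\lambda^N2^{-N/2}.
\]
\end{theorem}
\begin{proof}
Bob plays the opening as in Lemma~\ref{lem:opening}. Let $W$ be the event that Alice survives the opening. On this event, let $R$ be the odd set of unsaid numbers, and let $(y,x)$ be Alice's state, where $y\in\{0,1\}^{m-s}$ is visible and $x\in\{0,1\}^s$ is secret. Let $\omega$ be the list of public strings for the turns of the opening.

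For each $\omega$ and $y$, consider the following way of replying to Bob. Choose $x'\in\{0,1\}^s$ uniformly, and run Alice's strategy onward from the end of turn $t$, with state $(y,x')$ and past public strings $\omega$, drawing all later randomness afresh. The conditional distributions of its replies, given the sequence of moves after the opening, form a blind strategy $A_{\omega,y}$. (On sequences that cannot occur, define it arbitrarily.)

Bob knows $\omega$, $y$ and $R$. After the opening he follows a strategy that attains $v_{A_{\omega,y}}(R)$, looking only at Alice's moves. Let $g(x')$ be the probability that Alice gets through $R$ against this strategy when started from $(y,x')$ and $\omega$. The average of $g(x')$ over $x'$ is $v_{A_{\omega,y}}(R)$, so $g(x)\le2^sv_{A_{\omega,y}}(R)$. The opening influences Alice's later behavior only through $(\omega,y,x)$. Hence
\[
p\le\E\bigl[\mathbf 1_W\cdot2^s\,v_{A_{\omega,y}}(R)\bigr],
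\qquad\text{and by Jensen's inequality}\qquad
p^K\le2^{Ks}\,\E\bigl[\mathbf 1_W\cdot v_{A_{\omega,y}}(R)^K\bigr].
\]

Condition on $\omega$. By Lemma~\ref{lem:opening}, averaged over the private coins, the probability that $W$ occurs with any given pair $(y,R)$ is at most $N2^{-N/2}$. By Theorem~\ref{thm:robust}, the conditional expectation of $\mathbf 1_W\cdot v_{A_{\omega,y}}(R)^K$ is then at most
\[
N2^{-N/2}\sum_y\ \sum_{|R|\text{ odd}}v_{A_{\omega,y}}(R)^K\le N2^{-N/2}\cdot2^{m-s}\cdot2K\lambda^N .
\]
Multiplying by $2^{Ks}$ gives the theorem.
\end{proof}

\begin{corollary}\label{cor:secret}
If $N$ is even, every randomized strategy for Alice with memory $m$, all of which may be secret, has success probability at most $2^{m+1-N/600}$.
\end{corollary}
\begin{proof}
Take $\lambda=5/4$, so that $\delta=1/5$. Since $(4/5)^{11}<1/10$, we may take $L=10$, which gives $\eta=1/100$ and $K=100$. Also $1/2-\log(5/4)>0.178$. As $s\le m$ and $200N\le2^{100+0.011N}$, Theorem~\ref{thm:main} gives
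\[
p^{100}\le200N\cdot2^{100m-0.178N}\le2^{100(m+1)-N/6}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:half}
For every $\varepsilon>0$ there is a $K$ such that the following holds for all large even $N$. If a strategy for Alice with memory $m$ and $s$ secret bits has success probability $p>0$, then
\[
m+K\bigl(s+\log(1/p)\bigr)\ge(1/2-\varepsilon)N .
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\lambda=2^{\varepsilon/2}$ and take logarithms.
\end{proof}

These bounds are consistent with the oracle strategies of~\cite{GS,Feige}. To restart one of those strategies at the midpoint, the blind Alice would have to guess the secret pairing as well as the state.

\section{Deterministic strategies for Alice}\label{sec:det}

For deterministic strategies the classical Oddtown theorem gives a smaller error term. The lower bound below is the argument of~\cite{GS}, with Lemma~\ref{lem:opening} in place of their covering estimate. The upper bound shows that the constant $1/2$ in Corollary~\ref{cor:half} is optimal.

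\begin{theorem}\label{thm:det}
Let $N$ be even. A deterministic strategy with which Alice always survives needs at least $N/2-2\log N$ bits, and there is one that runs in total space $N/2+O(\log N)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:opening}, at least $2^{N/2}/N$ different sets can remain after the opening, and all have the same odd size. Suppose two of them, $R\ne R'$, can occur with the same state of Alice, and $C=R\cap R'$ is odd. Let Bob keep saying the least unsaid element of $C$. Alice replies identically in the two games, and she is the first to say something other than an unsaid element of $C$. Neither game is over by then, since $C$ is a proper subset of both sets, and her reply loses at least one of them. So the sets that occur with a given state have pairwise even intersections. By Lemma~\ref{lem:oddtown}, $2^m\cdot N\ge2^{N/2}/N$.

For the upper bound, Alice splits $[N]$ into consecutive pairs and keeps one bit per pair, recording whether either of its elements has been said. She begins by saying $1$. If Bob says an element of an untouched pair, she says its partner. Otherwise she says an element of the first untouched pair. After each of her turns, exactly one pair is half said. So if Bob plays in a touched pair, he completes that pair, and then either an untouched pair remains or the game is over.
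\end{proof}

\section{The $(a,b)$-mirror game}\label{sec:ab}

Fix $a,b\ge1$ and let $q=a+b$. Constants in this section and the appendix may depend on $a$ and $b$. The game ends as soon as a number is repeated or all numbers have been said, even in the middle of a turn.

To treat both players at once, call the one with bounded memory the \textit{defender} and the other the \textit{attacker}. The attacker says $\alpha$ numbers per turn and the defender says $\beta$, so $\alpha+\beta=q$. Let $N'$ be the count of unsaid numbers at the attacker's first turn. Thus $N'=N$ if Bob defends, and $N'=N-a$ if Alice does.

\begin{theorem}\label{thm:ab}
If $\alpha=1$ and $q$ divides $N'$, the defender has a deterministic $O(\log N)$-space strategy that always survives. There is a constant $c>0$ such that in all other cases, for large $N$, every randomized strategy for the defender with memory $m$ has success probability at most $2^{m-cN}$.
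\end{theorem}

The proof is in Appendix~\ref{sec:app}. The theorem shows that there are no intermediate space complexities, such as $\sqrt N$. It also shows that the two players never both have sublinear strategies, since that would require $a=b=1$ with $N$ both even and odd.

What changes from Section~\ref{sec:main} is the kind of core we need. Call a set $C$ \textit{forcing} if
\[
|C|\bmod q\in\{\alpha,\alpha+1,\dots,q-1\}.
\]
If the attacker moves first and stays inside a forcing set, the defender must leave it before he does.

\subsection{The attacker says one number}

When $\alpha=1$, a set is forcing exactly when $q$ does not divide its size. If $q\nmid N'$, the set of unsaid numbers has this property at each of the attacker's turns. Lemma~\ref{lem:core} then supplies a forcing core, whether or not $q$ is prime.

\subsection{The attacker says several numbers}

When $\alpha\ge2$, the size of the core must land in a window of $\beta$ residues. On the other hand, a random opening now spreads over about $2^{\alpha N/q}$ sets, which is exponentially more than $2^{N/(\beta+1)}$. We spend this surplus to make every class have size at most $\beta$. A core that grows by one class at a time then cannot step over the window. The following lemma provides such growth.

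\begin{lemma}\label{lem:step}
For all $\lambda>1$ and $0<\eta\le1$ there are $\eta'>0$ and $M$ with the following property. Let $\mu$ be $\lambda$-regular on $\F$, and let $D$ be an $\eta$-core that is a union of $I(\F)$ and classes. If at least $M$ classes lie outside $D$, then $D\cup Q$ is an $\eta'$-core for one such class $Q$.
\end{lemma}

This lemma is also proved in Appendix~\ref{sec:app}.

\section{Open Problems}

\begin{enumerate}
\item \textbf{The constant for secret memory.} Does Alice need $(1/2-o(1))N$ bits to succeed with probability $2/3$ when all of her memory is secret? Our proof charges a secret bit $K$ times as much as a visible one.

\item \textbf{The length of a secret string.} If Alice has polylogarithmic memory and a secret read-only random string, the length she needs is between $\Omega(N)$ and $O(N\log N)$. What is its true order?

\item \textbf{Efficient attacks.} By~\cite{MenuhinNaor}, Bob's strategy in Theorem~\ref{thm:intromain} cannot be made efficient if one-way functions exist. Can it be made efficient against an efficient Alice if they do not?

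\item \textbf{Long turns.} The constant $c$ in Theorem~\ref{thm:ab} decays quickly with $a$ and $b$. What is the space complexity when $a$ and $b$ grow with $N$?
\end{enumerate}

\appendix
\section{Omitted proofs}\label{sec:app}

\subsection*{Proof of Lemma~\ref{lem:step}}

\begin{proof}
Choose a positive integer $L$ with $\lambda^{-L}<\eta/2$, and set
\[
\gamma=\frac{\eta}{2L},\qquad \eta'=\frac{\gamma^2}{4},\qquad M=4L^2 .
\]
For a subfamily $\G\subseteq\F$, call a class $Q$ of $\F$ \textit{degenerate on $\G$} if $\mu(\G,\ X_Q=1)<\gamma$, or if $\mu(\G,\ X_Q\ne X_{Q'})<\gamma$ for some other class $Q'$. (Commas denote intersections of events.)

\begin{claim}\label{claim:degenerate}
If $\mu(\G)\ge\eta$, then fewer than $2L$ classes are degenerate on $\G$.
\end{claim}
\begin{proof}
Form a graph whose vertices are the functions $X_Q$ and the zero function, joining $X$ and $Y$ when $\mu(\G,\ X\ne Y)<\gamma$. Degenerate classes give non-isolated vertices. Suppose the graph contains a forest with $L$ edges, and let $\G'$ consist of the members of $\G$ at which the two ends of each of these edges agree. Then $\mu(\G')\ge\eta-L\gamma=\eta/2$. Counting isolated vertices, the forest has $\kappa(\F)+1-L$ components. The functions in one component coincide on $\G'$, and one component contains the zero function, so $\kappa(\G')\le\kappa(\F)-L$. Regularity gives $\mu(\G')\le\lambda^{-L}<\eta/2$, a contradiction. Hence a maximal forest has fewer than $L$ edges, and fewer than $2L$ vertices are non-isolated.
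\end{proof}

Let $\cE$ be the event $D\subseteq R$, and call a class \textit{outer} if it lies outside $D$. For an outer class $B$, let $\cE_B=\cE\cap\{X_B=0\}$. Since $D$ is an $\eta$-core, Claim~\ref{claim:degenerate} applies to $\cE$ and to every $\cE_B$.

Let $\B$ be the set of outer classes that are degenerate on $\cE$. Then $|\B|<2L$, so fewer than $M$ classes are degenerate on some $\cE_B$ with $B\in\B$. Pick an outer class $Q_0$ that is not among them. Note that $Q_0\notin\B$, because each $B$ is degenerate on $\cE_B$.

For distinct outer classes, write $Q\to Q'$ if $\mu(\cE,\ X_Q=1,\ X_{Q'}=0)<\eta'$. Let $w(Q)=\mu(\cE,\ X_Q=1)$. If $Q\notin\B$ and $Q\to Q'$, then
\[
w(Q')-w(Q)=\mu(\cE,\ X_Q\ne X_{Q'})-2\mu(\cE,\ X_Q=1,\ X_{Q'}=0)>\gamma-2\eta'\ge\gamma/2 .
\]
Follow arrows $Q_0\to Q_1\to\cdots$ until reaching a class $Q_k$ that belongs to $\B$ or has no outgoing arrow. Since $0\le w\le1$, this happens with $k<2/\gamma$. A set that contains $Q_0$ but not $Q_k$ contains $Q_i$ but not $Q_{i+1}$ for some $i<k$, so
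\[
\mu(\cE_{Q_k},\ X_{Q_0}=1)\le k\eta'<\gamma .
\]
Thus $Q_0$ is degenerate on $\cE_{Q_k}$, and the choice of $Q_0$ implies $Q_k\notin\B$.

So $Q=Q_k$ has no outgoing arrow, and $\mu(D\cup Q\subseteq R)=w(Q)\ge\gamma\ge\eta'$. An element $z\notin D\cup Q$ lies either in another outer class or in no member of $\F$. In both cases $\mu(D\cup Q\subseteq R,\ z\notin R)\ge\eta'$, as required.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:ab}}

\begin{proof}
The upper bound is the mirror strategy of~\cite{GS}. If Alice defends, she first says $N-a+1,\dots,N$. The defender cuts $[N']$ into intervals of length $q$, and always finishes the interval that the attacker has just entered.

For the lower bound, assume that $\alpha\ge2$ or $q\nmid N'$. Define the blind game on a set $R$ as in Section~\ref{sec:main}, except that the attacker, who moves first, says $\alpha$ numbers per turn, and a blind strategy replies with $\beta$ numbers. The game stops as soon as $R$ is exhausted, and $v_A(\emptyset)=1$. The continuation $A_\pi$ is defined when $q$ divides the length of $\pi$.

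If $\alpha=1$, put $\theta=0$ and call $R$ \textit{admissible} when $q\nmid|R|$. If $\alpha\ge2$, put $\theta=1/(\beta+1)$ and call every set admissible. In both cases the set of unsaid numbers is admissible at each of the attacker's turns. Moreover $\theta<\alpha/q$, because $\alpha(\beta+1)-q=\beta(\alpha-1)$ is positive for $\alpha\ge2$. Fix $\lambda>1$ with $\theta+\log\lambda<\alpha/q$.

\begin{lemma}\label{lem:forcing}
There are constants $\eta>0$ and $M$ such that the following holds. Let $\mu$ be $\lambda$-regular on a family $\F$ of admissible sets with $\kappa(\F)\ge M$. If $\alpha\ge2$, assume also that every class has size at most $\beta$. Then $\mu$ has a forcing $\eta$-core.
\end{lemma}
\begin{proof}
For $\alpha=1$ this is Lemma~\ref{lem:core}. For $\alpha\ge2$, start from $D_0=I(\F)$, which is a $(1-1/\lambda)$-core by Lemma~\ref{lem:facts}(iv). If $M$ is a large enough constant, we can apply Lemma~\ref{lem:step} $\alpha$ times. This yields sets $D_0\subset D_1\subset\dots\subset D_\alpha$, all of them $\eta$-cores for a constant $\eta>0$, with $1\le|D_{i+1}|-|D_i|\le\beta$.

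Suppose none is forcing, so that every residue $|D_i|\bmod q$ lies in $\{0,\dots,\alpha-1\}$. Adding at most $\beta$ to such a residue gives at most $q-1$, so the residues strictly increase. But there are $\alpha+1$ of them and only $\alpha$ possible values.
\end{proof}

\begin{lemma}\label{lem:abrobust}
There is a constant $K\ge2$ such that every blind strategy $A$ satisfies
\[
\sum_{R\text{ admissible}}v_A(R)^K\le N^{O(1)}\,(\lambda2^\theta)^N .
\]
\end{lemma}
\begin{proof}
Take $\eta$ and $M$ from Lemma~\ref{lem:forcing}, and let $K=\max\{2,\lceil1/\eta\rceil\}$. Let $\varphi(\F)\le N$ be the number of free elements of $\F$. Like $\kappa$, it does not increase when we pass to a subfamily or delete elements common to all members. Choose a blind strategy $A$ and a nonempty family $\F$ of admissible sets that maximize
\[
\Phi(A,\F)=\lambda^{-\kappa(\F)}\,2^{-\theta\varphi(\F)}\sum_{R\in\F}v_A(R)^K .
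\]
Let $Z=\sum_{R\in\F}v_A(R)^K$ and $\mu(R)=v_A(R)^K/Z$ as before. The maximum of $\Phi$ is at most $Z$, so it suffices to show $Z\le N^{O(1)}$. If $\kappa(\F)<M$, then $Z\le|\F|\le2^M$. Assume therefore that $\kappa(\F)\ge M$.

By maximality, every nonempty $\G\subseteq\F$ satisfies
\[
\mu(\G)\le\lambda^{\kappa(\G)-\kappa(\F)}\,2^{\theta(\varphi(\G)-\varphi(\F))},
\]
so $\mu$ is $\lambda$-regular. If $\alpha\ge2$ and some class $Q$ had size at least $\beta+1$, then both $\{X_Q=0\}$ and $\{X_Q=1\}$ would have measure at most $1/(2\lambda)<1/2$, which is impossible. Lemma~\ref{lem:forcing} thus gives a forcing $\eta$-core $C$. Write $|C|=kq+\ell$ with $\alpha\le\ell<q$.

Let the attacker say the $\alpha$ least unsaid elements of $C$ on every turn, and let $A$ reply. Stop at the end of the first turn in which the defender says a number that is not an unsaid element of $C$. Since $\ell\ge\alpha$, the attacker can move until then. Since $\ell<q$, this happens by the defender's $(k+1)$st turn. So the resulting sequence $\pi$ has length divisible by $q$ and at most $(k+1)q\le|C|+\beta$.

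Define $P$, $\rho$ and $u$ from this experiment as in the proof of Theorem~\ref{thm:robust}. The three claims there carry over as follows.
\begin{enumerate}
\item Claim~\ref{claim:risk} holds with the same proof, taking $z$ to be the defender's first number that is not an unsaid element of $C$.
\item Claim~\ref{claim:holder} holds for those $R\supseteq C$ with $|R\setminus C|\ge\beta$. For such $R$ the length of $\pi$ is at most $|R|$, so the defender loses whenever $\pi$ is not legal for $R$. The rest of the proof is unchanged.
\item Claim~\ref{claim:extremal} holds because the members of $\F_\pi$ are admissible, and a nonempty $\F_\pi$ satisfies both $\kappa(\F_\pi)\le\kappa(\F)$ and $\varphi(\F_\pi)\le\varphi(\F)$.
\end{enumerate}
At most $(N+1)^{\beta-1}$ sets $R\supseteq C$ have $|R\setminus C|<\beta$, and each contributes at most $1$ to the sum in Claim~\ref{claim:risk}. Hence $Z/K\le(N+1)^{\beta-1}+Z/(2K)$, that is, $Z\le2K(N+1)^{\beta-1}$.
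\end{proof}

It remains to analyze the opening. Choose $t$ with $|t-N/2|\le q$ such that the $t$th number of the game ends a turn of the defender. Up to that point, let each of the attacker's numbers be uniform among the unsaid ones.

\begin{lemma}\label{lem:abopening}
Fix all of the defender's randomness. For every $T$ of size $t$, the first $t$ numbers list $T$ without repetition with probability at most $N^{O(1)}2^{-\alpha N/q}$.
\end{lemma}
\begin{proof}
Index the first $t$ numbers by $i=0,\dots,t-1$, and put $h_i=\log\frac{N-i}{t-i}$. As in Lemma~\ref{lem:opening}, the probability is at most $2^{-\sum_{i\in J}h_i}$, where $J$ is the set of the attacker's indices. This set consists of the indices in $\alpha$ residue classes modulo $q$.

The $h_i$ are nondecreasing, lie in $[0,\log N]$, and sum to $\log\binom Nt=N-O(\log N)$. Given two residue classes, we can match every index of the first, except its last, with the next index of the second. So the sums of the $h_i$ over any two residue classes differ by at most $\log N$. Each such sum is therefore at least $N/q-O(\log N)$.
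\end{proof}

We finish as in Theorem~\ref{thm:main}, treating all $m$ bits as secret. Given the public strings $\omega$ of the opening, let $A_\omega$ be the blind strategy that restarts the defender from a uniformly random state. After the opening, the attacker plays optimally against $A_\omega$ on the remaining set $R$. If $W$ is the event that the defender survives the opening, her success probability satisfies $p\le2^m\,\E[\mathbf 1_W\cdot v_{A_\omega}(R)]$. Jensen's inequality and Lemmas~\ref{lem:abrobust} and~\ref{lem:abopening} give
\[
p^K\le2^{Km}\,N^{O(1)}\,2^{-(\alpha/q-\theta-\log\lambda)N}.
\]
So $p\le2^{m-cN}$ for large $N$, with $c=(\alpha/q-\theta-\log\lambda)/(2K)>0$.
\end{proof}

\end{document}
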